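# Strong Drives with a Local Floquet Hamiltonian: from Three Classes to Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the amplitude of a periodic drive is proportional to its frequency, the infinite-frequency Floquet Hamiltonian need not be local. Bukov, D'Alessio and Polkovnikov found three classes of drives for which it is, and noted that there may be others. We give necessary and sufficient conditions. On translation-invariant spin and fermion lattices of any dimension, a drive is local exactly when its micromotion has strictly bounded range. For a single driving operator, this means that the operator is a sum of conserved local terms. No choice of amplitude or waveform rescues any other operator. For lattice bosons the local drives are the flat-band hopping operators, and in the continuum they are the first-order operators with a scalar principal symbol. We also study drives that generate only few-body terms, of any range. For spins these are local, for bosons they are quadratic, and on a fermion chain they transport nothing but exactly free fermions.

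**Keywords:** Floquet engineering, high-frequency limit, rotating frame, quantum cellular automata, free fermions.

**Index**

1. Introduction.
2. The Rotating Frame and Two Notions of Locality.
3. The Absence of Cancellations in the Period Average.
4. The Conserved Class.
5. The Free-Fermion Class.
6. The Flat-Band Class. Lattice Bosons.
7. The Transport Class. Continuum Models.
8. Summary and Outlook.

Appendix A. Projections of Bounded Weight.

## 1. Introduction.

A fast and strong drive can stabilize an inverted pendulum [2], freeze a tunnelling particle [3] or imprint a gauge field on neutral atoms [4]. Bukov, D'Alessio and Polkovnikov [1] sorted such effects into the Kapitza, Dirac and Dunlap–Kenkre classes. In each class an infinite subseries of the Magnus expansion sums to a local Hamiltonian. They left open whether the list is exhaustive.

Later work has mostly concerned the accuracy of the resulting description. Exponentially slow heating was proved for lattice systems [5,6], and the expansion was extended to unbounded operators [7]. Strong on-site drives of interacting qudits were worked out in Ref. [8]. It is also known that commuting interactions spread operators over a bounded distance only, see e.g. Ref. [9]. As criteria for a local Floquet Hamiltonian, these are sufficient conditions, and we know of no converse.

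A converse is not automatic. The Floquet Hamiltonian is an average over the period, and averages can cancel, as dynamical localization shows. A special amplitude or waveform might therefore remove the tails created by a non-local drive. The main purpose of this paper is to exclude this and to classify the drives that remain.

Several ingredients have precedents. Automorphisms of bounded range are quantum cellular automata [10], whose relation to Hamiltonians is studied in Ref. [11]. Our conserved class is a close relative of the shield-commuting Hamiltonians of Brown and Poulin [12]. Averaging a local term over time is a familiar device [13], and so is the strict locality of Hamiltonians whose bands are all flat [14]. Lemma 2 adapts the idea that a non-degenerate dispersion law forces amplitudes to vanish [15]. Appendix A proves an operator analogue of the Nisan–Szegedy theorem [16], whose degree-one case is in Ref. [17]. That lemma is only a tool here, and we claim no priority for it.

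*The paper is organized as follows.*

- Section 2 fixes the setting.
- Section 3 treats arbitrary protocols on spin and fermion lattices.
- Section 4 classifies the local drives with one driving operator.
- Section 5 analyses few-body drives on fermion chains.
- Sections 6 and 7 treat lattice bosons and the continuum.
- Section 8 collects the results and their limitations.

## 2. The Rotating Frame and Two Notions of Locality.

Consider $H(t)=H_0+\Omega H_1(\Omega t)$, with $H_1(\tau)$ of period $2\pi$. Let $V(\tau)$ be the propagator of $H_1(\tau)$, and assume that $V(2\pi)$ acts trivially. The *micromotion* is $\alpha_\tau(A)=V^\dagger(\tau)AV(\tau)$. As in Sec. 3.4 of Ref. [1], the infinite-frequency Floquet Hamiltonian is

$$H_F^{(0)}=\overline{\alpha_\tau(H_0)},\tag{1}$$

where the bar is the average over $\tau\in[0,2\pi]$.

A *single-operator drive* has $H_1(\tau)=\lambda f(\tau)H_1$, where $\lambda\neq0$ and $f\ne0$ has zero mean. Put $F(\tau)=\int_0^\tau f$. Then

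$$\alpha_\tau=\beta_{\lambda F(\tau)},\qquad \beta_s=e^{is\mathcal L},\qquad \mathcal L=[H_1,\cdot\,].$$

The values of $\lambda F$ fill an interval $I$ of positive length that contains $0$.

*Lattice models.* In Secs. 3–5 each site of $\mathbb Z^d$ carries a finite-dimensional spin, finitely many fermion modes, or both. A larger unit cell counts as one site. Distances are measured in the sup norm, and $A_x$ is the translate of $A$ by $x$.

Let $\mathrm{tr}$ be the normalized trace and $\langle A,B\rangle=\mathrm{tr}(A^\dagger B)$. On a site, choose an orthonormal Hermitian basis that contains $1$ and whose elements have definite fermion parity. Products of these elements, with phases that make them Hermitian, are called *strings*. They form an orthonormal basis.

A string *occurs* in an operator if its coefficient is nonzero. Its *weight* is the number of sites on which it acts. A Hamiltonian is *$k$-body* if its strings have weight at most $k$. It has *range $r$* if they have diameter at most $r$.

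Unless stated otherwise, lattice Hamiltonians are parity-even and translation invariant, and $H_0$ and $H_1(\tau)$ have finite range. The dependence on $\tau$ is analytic on each of finitely many closed subintervals. This includes harmonic and step protocols. We use two standard facts about a local operator $A$.

- **(F1)** Uniformly in $\tau\in[0,2\pi]$, the operator $\alpha_\tau(A)$ is within $C_Ae^{-\rho}$ in norm of one supported within distance $\rho$ of the support of $A$. This is the Lieb–Robinson bound [18].
- **(F2)** The coefficients of $\alpha_\tau(A)$ are continuous in $\tau$ and analytic on each subinterval. Those of $\beta_s(A)$ are analytic in a strip around the real axis. Both follow from the convergence of the commutator series at small complex times [19].

*Definitions.* A drive is **local** if there is an $R$ such that every $H_0$ of range $r$ gives an $H_F^{(0)}$ of range at most $r+R$. It is **few-body** if for each $j$ there is a $k$ such that every $j$-body $H_0$ gives a $k$-body $H_F^{(0)}$. Both definitions refer to one fixed protocol at one fixed amplitude.

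A local operator $O$ is **confined** if its *orbit*, the span of all $\mathcal L^nO$, is finite-dimensional.

## 3. The Absence of Cancellations in the Period Average.

### 3.1. A Replica Identity.

Two distant regions feel the same drive at the same time. If $H_0$ couples them, the period average acts on a square and cannot cancel.

**Lemma 1.** *Let $A$ be local, even, Hermitian and traceless, and let $P\neq1$ be an even string. Take $H_0=\sum_xA_xA_{x+y}$. As $|y|\to\infty$, the coefficient of $PP_y$ in $H_F^{(0)}$ tends to*

$$\overline{\sum_x\langle P,\alpha_\tau(A_x)\rangle^2}.\tag{2}$$

*Proof.* The coefficient is the period average of

$$\sum_x\langle PP_y,\;\alpha_\tau(A_x)\,\alpha_\tau(A_{x+y})\rangle.$$

Fix $x$ and let $|y|\to\infty$. By (F1), the two evolved operators can be replaced by operators with disjoint supports, with a vanishing error. The trace then factorizes, and the term tends to $\langle P,\alpha_\tau(A_x)\rangle^2$.

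Since $\max(|x+y|,|x-y|)\ge|x|$, one of the points $0$ and $y$ is at distance at least $|x|$ from both $x$ and $x+y$. A string is orthogonal to any operator that acts trivially on one of its sites. So (F1) bounds the term by $Ce^{-|x|}$, uniformly in $y$ and $\tau$. Dominated convergence gives Eq. (2). ∎

The overlaps in Eq. (2) are real and continuous in $\tau$. Hence, if $P$ occurs in $\alpha_\tau(A)$ for a single $\tau$, then $PP_y$ occurs in $H_F^{(0)}$ for all large $y$.

### 3.2. Arbitrary Driving Protocols.

Below, $G$ runs over the strings $\neq1$ supported at the origin.

**Theorem 1.** *In any dimension:*

1. *A drive is local if and only if all $\alpha_\tau(G)$ are supported in one finite ball.*
2. *A drive is few-body if and only if the weights of all $\alpha_\tau(G)$ have a common bound.*
3. *Without fermions, a drive is local as soon as there is a $k$ such that every two-body $H_0$ gives a $k$-body $H_F^{(0)}$.*

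*Proof.* The "if" parts of 1 and 2 hold because $\alpha_\tau$ is multiplicative.

For the converses, let $P$ and $P'$ occur in $\alpha_\tau(G)$. Put $A=GG_v$ for even $G$ and $A=iGG_v$ for odd $G$. By (F1) and the factorization of the trace, $PP'_v$ occurs in $\alpha_\tau(A)$ for all large $v$. Fix such a $v$. By Lemma 1, for all large $y$ the four-body Hamiltonian $\sum_xA_xA_{x+y}$ produces the string

$$P\,P'_v\,P_y\,P'_{v+y}\tag{3}$$

in $H_F^{(0)}$. A bound on its weight bounds the weight of $P$, which proves part 2.

For part 1 take $v=L'e_i$ and $y=Le_i$. Then $H_0$ has range $L+L'$. The string (3) has diameter at least $L+L'+\max_iP'-\min_iP$, where $\max_i$ and $\min_i$ refer to the $i$-th coordinate on the support. Locality gives $\max_iP'-\min_iP\le R$ for all $i$, $P$ and $P'$.

So $\alpha_\tau(G)$ is supported in a cube of side $R$. It is traceless and has unit Hilbert–Schmidt norm. By (F1), the cube must therefore meet a ball that does not depend on $\tau$.

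For part 3, Lemma 1 with $A=G$ shows that each $\alpha_\tau(G)$ has weight at most $k/2$. The single-site operators are spanned by finitely many projections $\Pi$. Each $\alpha_\tau(\Pi)$ is a projection of bounded weight, so it has finite support by Appendix A.

On a subinterval of analyticity, each coefficient of $\alpha_\tau(\Pi)$ vanishes either identically or at finitely many points. Choose $\tau$ outside this countable set of zeros. The support at this $\tau$ contains the support at every point of the subinterval. There are finitely many subintervals, so part 1 applies. ∎

## 4. The Conserved Class.

### 4.1. The Criterion and the Floquet Hamiltonian.

We say that $H_1$ belongs to the *conserved class* if

$$H_1=\sum_xh_x,\qquad [H_1,h_x]=0,\tag{4}$$

for some local, even, Hermitian $h$. The $h_x$ need not commute with each other.

**Theorem 2.** *A single-operator drive is local if and only if $H_1$ belongs to the conserved class. In particular, locality depends on neither $\lambda$ nor $f$.*

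*Proof.* Assume Eq. (4). For a local $O$, let $K$ be the sum of those $h_x$ whose supports meet that of $O$. Then $\mathcal LO=[K,O]$ and $\mathcal LK=0$. Induction gives $\mathcal L^nO=\mathrm{ad}_K^n\,O$, so

$$\beta_s(O)=e^{isK}Oe^{-isK}.\tag{5}$$

Theorem 1 now shows that the drive is local.

Conversely, let the drive be local. By Theorem 1, each $\beta_s(G)$ is supported in a fixed ball for $s\in I$. By (F2), the same holds for all $s$. Thus every local operator is confined.

Write $H_1=\sum_xu_x$ with $u$ local and traceless. On the finite-dimensional orbit of $u$, the map $\mathcal L$ is Hermitian. Let $h$ be the projection of $u$ onto its kernel. This is the long-time average of $\beta_s(u)$, so it is Hermitian, even and conserved.

Moreover, $u-h=q(\mathcal L)\mathcal Lu$ for some real polynomial $q$. For every string $Q$,

$$\sum_x\langle Q,u_x-h_x\rangle=\sum_{x,z}\langle q(\mathcal L)Q,[u_z,u_x]\rangle=0,$$

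because the last sum is finite and antisymmetric. Hence $\sum_xh_x=H_1$. ∎

The Floquet Hamiltonian is now explicit. Write $H_0=\sum_xw_x$, and split $w$ into finitely many local eigenoperators, $\mathcal Lw^\omega=\omega w^\omega$. Then

$$H_F^{(0)}=\sum_{x,\omega}\overline{e^{i\lambda\omega F}}\;w^\omega_x .$$

For $f=\cos\tau$ the prefactor is the Bessel function $\mathcal J_0(\lambda\omega)$. By Eq. (5), the rotating-frame Hamiltonian has a range and a strength per site that are bounded independently of $\lambda$. The heating bounds of Refs. [5,6] therefore apply uniformly in the amplitude.

Equation (5) does not use translation invariance, so it covers all on-site drives of the Dunlap–Kenkre class. The conserved class is larger. It contains the Ising and toric-code Hamiltonians, which no finite-depth circuit with finite-dimensional ancillas makes on-site [20].

### 4.2. Chains, Spin-1/2 Lattices and Impurities.

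*Chains.* In one dimension, the conserved class consists of sums of commuting blocks. Let $h$ have radius $\rho$, and let $K_j$ be the sum of the $h_x$ over the $j$-th of consecutive intervals of equal length larger than $6\rho$.

Conservation of $K_j$ gives $[K_{j-1},K_j]=[K_j,K_{j+1}]$. The two sides are supported within $3\rho$ of different interval boundaries, so they are scalars. Being traceless, they vanish.

*Nearest-neighbour spin-1/2 drives.* Let

$$H_1=\sum_x\Big(\mathbf B\cdot\boldsymbol\sigma_x+\sum_{i=1}^d\boldsymbol\sigma_x\cdot J_i\,\boldsymbol\sigma_{x+e_i}\Big).$$

**Corollary.** *This drive is local if and only if there is an axis $\mathbf n$ with $\mathbf B\parallel\mathbf n$ and $J_i=c_i\mathbf n\mathbf n^T$ for all $i$.*

*Proof.* Such terms commute, which gives sufficiency.

For necessity, take a path of $m$ steps from the origin in positive lattice directions. The part of $\mathcal L^m(\mathbf u\cdot\boldsymbol\sigma_0)$ supported on exactly this path is the nested commutator with its bonds, taken in order. A step along $e_i$ gives zero only if every column of $J_i$ is parallel to every spin direction present at the current end of the path.

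If $J_i$ has rank two or three, the straight path never gives zero. If $J_i=c\,\mathbf n\mathbf m^T$ with $c\neq0$, the direction at the end is $\mathbf m$, so confinement forces $\mathbf m\parallel\mathbf n$. Zigzag paths then force a common axis for all nonzero $J_i$. Call it $z$.

If all $J_i$ vanish we are done, so let $c_1\ne0$. Let $Y$ be the finite support of the orbits of the spin operators at the origin. Choose $x\in Y$ with the largest first coordinate.

For $O$ in these orbits, the part of $\mathcal LO$ acting on $x+e_1$ is $c_1[\sigma^z_x,O]\sigma^z_{x+e_1}$, and it must vanish. The orbits thus commute with $\sigma_x^z$. Being invariant, they also commute with $\mathcal L\sigma^z_x=[\mathbf B\cdot\boldsymbol\sigma_x,\sigma^z_x]$. Unless $\mathbf B\parallel z$, these two operators generate everything at $x$, contradicting $x\in Y$. ∎

So the XY, Heisenberg and transverse-field Ising drives are non-local at every nonzero amplitude.

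*Impurities.* The Hamiltonians in Lemma 1 couple distant sites. For all but countably many amplitudes, a single on-site field already detects a non-local spin drive.

Suppose that $H_0=G$ gives a finitely supported $H_F^{(0)}$ for uncountably many $\lambda$. Uncountably many of these share one finite region. The coefficients outside that region are analytic in $\lambda$, so they vanish identically. Their Taylor coefficients show that every $\overline{F^{2n}}\,\mathcal L^{2n}G$ is supported in the region, so $G$ is confined. Outside the conserved class, some $G$ is not.

## 5. The Free-Fermion Class.

Part 3 of Theorem 1 fails for fermions. Driven hopping with a dispersive band is few-body, yet it spreads operators over all distances. We show that on a chain this is the only mechanism, however complicated the interactions in $H_1$ may be. Write $[A,B\}$ for the graded commutator.

**Theorem 3.** *Let $d=1$, and let a single-operator drive be few-body. There is a space $\mathcal V$ of odd local operators, invariant under translations, adjoints and $\mathcal L$, such that:*

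1. *$\{\Psi,\Psi'\}$ is a multiple of the identity for all $\Psi,\Psi'\in\mathcal V$.*
2. *Every local operator $O$ of definite parity with $[\Psi,O\}=0$ for all $\Psi\in\mathcal V$ is confined.*

Thus the drive acts linearly on a set of free fermion fields, and nothing that commutes with them moves. If $\mathcal V=0$, the drive belongs to the conserved class.

### 5.1. Propagating Operators Are Free Fermions.

Let $M_D$ be the span of the strings $\ne1$ of diameter at most $D$. Define

$$\mathcal P_D=\{O\in M_D:\ \mathcal L^nO\in M_D\ \text{for all }n\}.$$

The Fourier transform turns $O\in M_D$ into a vector $\hat O(\kappa)$ of finite dimension. It turns the compression of $\mathcal L$ to $M_D$ into a Hermitian matrix $\ell_D(\kappa)$ of trigonometric polynomials. On $\mathcal P_D$, the map $\mathcal L$ acts as $\ell_D(\kappa)$.

By Rellich's theorem [21], the eigenvalues of $\ell_D(\kappa)$ are real-analytic bands $\varepsilon_a(\kappa)$ on $\mathbb R$. Let $p_D$ be the monic polynomial whose roots are the values of the constant bands. Set

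$$\mathcal V_D=p_D(\mathcal L)\,\mathcal P_D,\qquad\mathcal V=\sum_D\mathcal V_D .$$

Elements of $\mathcal V_D$ have components in non-constant bands only. Each $\mathcal V_D$ is invariant under translations, parity and $\mathcal L$. It is also closed under adjoints, since $(\mathcal LO)^\dagger=-\mathcal L(O^\dagger)$ makes the roots of $p_D$ symmetric about zero.

**Lemma 2.** *Let $n\ge3$, and let $B$ be a translation-invariant $n$-linear form on local operators. Assume that $B$ vanishes on strings $\neq1$ unless their supports are linked by overlaps into one cluster. Assume also that $\sum_jB(\dots,\mathcal LO_j,\dots)=0$. Then $B(O_1,\dots,O_n)=0$ whenever $O_1\in\mathcal V_{D_1}$ and $O_j\in\mathcal P_{D_j}$ for $j\geq2$.*

*Proof.* On the spaces $M_{D_j}$, the form is finitely supported up to an overall translation. It is therefore the integral, over $\kappa_1+\dots+\kappa_n=0$, of a trigonometric polynomial kernel contracted with the $\hat O_j(\kappa_j)$.

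Apply the second assumption to all translates of the operators $\mathcal L^{n_j}O_j$. This shows that, at each point, the kernel vanishes on the components of the $\hat O_j$ in bands $a_1,\dots,a_n$ unless

$$\varepsilon_{a_1}(\kappa_1)+\dots+\varepsilon_{a_n}(\kappa_n)=0.\tag{6}$$

Suppose that Eq. (6) holds on a set of positive measure. By analyticity it holds identically, so $\varepsilon'_{a_1}(\kappa_1)=\varepsilon'_{a_n}(\kappa_n)$. For $n\ge3$ these two momenta are independent. Hence $\varepsilon_{a_1}$ is affine and, being bounded, constant. Since $O_1$ has no component in such a band, the integrand vanishes almost everywhere. ∎

*Graded commutators are scalars.* Take $O_1\in\mathcal V_D$ and $O_2\in\mathcal P_{D'}$ of definite parity. Let $C$ be the traceless part of $[O_1,O_2\}$. Strings with disjoint supports have zero graded commutator, so the Leibniz rule gives $C\in\mathcal P_{D+D'}$. Lemma 2 applies to $B=\mathrm{tr}([O_1,O_2\}O_3)$. With $O_3=C^\dagger$ it gives $C=0$.

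*There are no even elements.* The $n$-th joint cumulant of even operators with respect to $\mathrm{tr}$ also satisfies the assumptions of Lemma 2. It vanishes when the strings fall into two groups with disjoint supports, and $\beta_s$ preserves all moments.

So an even Hermitian $O\in\mathcal V_D$ has no cumulants beyond the second, and its spectral distribution is Gaussian. As $O$ is bounded and traceless, $O=0$. Hence $\mathcal V$ is odd, and part 1 follows.

### 5.2. All Other Operators Are Confined.

Let $O$ be as in part 2, with orbit $\mathcal W$. All of $\mathcal W$ graded-commutes with $\mathcal V$. By Theorem 1 and (F2), the strings occurring in $\mathcal W$ have weight at most some $k$.

Let $m$ be the largest integer such that, for every $L$, some string occurring in $\mathcal W$ splits into $m$ pieces at mutual distances greater than $L$. If $m=0$, then $O$ is a scalar. For $m\geq1$ we construct a nonzero polynomial $\pi_m$ such that $\pi_m(-\mathcal L)O$ has a smaller $m$. Iterating, a nonzero polynomial in $\mathcal L$ annihilates $O$, so $O$ is confined.

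Choose $L_0\ge1$ such that no string occurring in $\mathcal W$ splits into $m+1$ pieces at distances greater than $L_0$. Put $D=kL_0$. Let $\mathcal N$ be the smallest space, invariant under translations and $\mathcal L$, that contains $\mathcal V_D$ and all strings of diameter greater than $D$.

*Step 1. Some polynomial $\pi\ne0$ in $\mathcal L$ maps every traceless local operator into $\mathcal N$.*

Let $\mathcal Q$ be the quotient of the traceless local operators by $\mathcal N$. It is a finitely generated module over $\mathcal R=\mathbb C[T,T^{-1}]$, where $T$ is the translation. Every module map $\mathcal Q\to\mathcal R$ has the form

$$Q\mapsto\sum_x\langle Y_x,Q\rangle\,T^x,$$

with a local $Y\in M_D$ orthogonal to $\mathcal N$.

Orthogonality to the orbits of the long strings gives $Y\in\mathcal P_D$. Orthogonality to $\mathcal V_D$ gives $\langle Y,p_D(\mathcal L)^2Y\rangle=0$, so $p_D(\mathcal L)Y=0$. Thus every such map annihilates $p_D(\mathcal L)\mathcal Q$.

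Since $\mathcal R$ is a principal ideal domain, $p_D(\mathcal L)\mathcal Q$ lies in the torsion submodule. That submodule is finite-dimensional and $\mathcal L$-invariant. Take $\pi$ to be $p_D$ times the minimal polynomial of $\mathcal L$ on it.

*Step 2. For each $Q\in\mathcal N$ there is an $L$ such that*

$$\mathrm{tr}(X\,Q_x\,P^{(2)}\cdots P^{(m)})=0\tag{7}$$

*for all $X\in\mathcal W$ and all strings $P^{(j)}\neq1$, provided that $x$ and the supports of the $P^{(j)}$ are at mutual distances greater than $L$.*

The operators $Q$ with this property form a translation-invariant space. It is also $\mathcal L$-invariant. Indeed, the Leibniz rule moves $\mathcal L$ from $Q_x$ onto $X$ or onto one of the $P^{(j)}$, and $\mathcal LP^{(j)}$ is a combination of nearby strings $\neq1$.

The space contains each string of diameter greater than $D$. Such a string has either weight greater than $k$ or a gap greater than $L_0$, so the product in Eq. (7) cannot occur in $X$.

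Finally, it contains each $\Psi\in\mathcal V_D$. With $P'=P^{(2)}\cdots P^{(m)}$, cyclicity of the trace gives

$$0=\mathrm{tr}([\Psi_x,X\}P')=\big((-1)^{|P'|}-(-1)^{|X|}\big)\,\mathrm{tr}(X\Psi_xP'),$$

where $|\cdot|$ denotes parity. If the parities differ, this proves Eq. (7). If they agree, $X\Psi_xP'$ is odd and has zero trace.

*Step 3. Lowering $m$.*

Choose $\pi_m\neq0$ such that $\pi_m(\omega_1+\dots+\omega_m)$ lies in the ideal generated by $\pi(\omega_1),\dots,\pi(\omega_m)$. This is possible because the quotient by that ideal is finite-dimensional. For $X\in\mathcal W$ and strings $P^{(j)}\neq1$ of diameter at most $D$,

$$\mathrm{tr}\big((\pi_m(-\mathcal L)X)\,P^{(1)}\cdots P^{(m)}\big)=\mathrm{tr}\big(X\,\pi_m(\mathcal L)(P^{(1)}\cdots P^{(m)})\big).$$

By the Leibniz rule, the right side is a finite sum of terms. In each term one factor has the form $\mathcal L^a\pi(\mathcal L)P^{(j)}$, which lies in $\mathcal N$ by Step 1. The other factors are powers of $\mathcal L$ applied to the remaining strings.

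Up to translation, only finitely many such factors appear. By Step 2, all terms vanish once the separations exceed a fixed length. Pieces of diameter greater than $D$ are excluded by the choice of $L_0$. So the orbit of $\pi_m(-\mathcal L)O$ has a smaller $m$, and Theorem 3 is proved. ∎

## 6. The Flat-Band Class. Lattice Bosons.

Now let each site of $\mathbb Z^d$ carry finitely many boson modes. The operators $H_0$ and $H_1$ are number-conserving, translation-invariant polynomials of finite range, without constant terms. They are bounded on each $N$-particle sector, and Eq. (1) is defined sector by sector.

Range now refers to the normal-ordered expansion. An operator is $k$-body if that expansion has at most $k$ creation operators per term.

**Theorem 4.** *A single-operator drive is few-body if and only if $H_1$ is quadratic. A quadratic drive is local if and only if all its bands are flat.*

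*Proof.* A quadratic drive transforms the annihilation operators linearly, so it is few-body.

For the converse, the coefficient of $M=(a^\dagger)^\mu a^\nu$ in an operator $O$ is the finite sum

$$c_M(O)=\sum_{\gamma\le\mu,\nu}\frac{(-1)^{|\gamma|}\,\langle0|a^{\mu-\gamma}\,O\,(a^\dagger)^{\nu-\gamma}|0\rangle}{\gamma!\,(\mu-\gamma)!\,(\nu-\gamma)!},\tag{8}$$

in multi-index notation. Fix one mode $b$ per site and take $H_0=\sum_x(b_x^\dagger b_{x+y}+\text{h.c.})$.

Consider two finite groups of particles a distance $|y|$ apart. Every fixed power of $H_1$ acts on them independently once $|y|$ is large. Since $H_1$ is bounded on the sector, their evolution factorizes in norm as $|y|\to\infty$, uniformly for $s\in I$.

The sum (8) also factorizes over distant groups. For $|\nu|=|\mu|+1$, the coefficient of $M^\dagger M_y$ in $H_F^{(0)}$ therefore tends to

$$\overline{\sum_x\big|c_M(\beta_{\lambda F}(b_x))\big|^2}.$$

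So for a few-body drive, $\beta_s(b)$ has bounded degree on $I$. Differentiating at $s=0$ shows that all $\mathcal L^nb$ have bounded degree.

Suppose that the top-degree part $\eta$ of $H_1$ is $m$-body with $m\ge2$. Regard it as a polynomial in commuting variables $a_j,\bar a_j$. The part of $\mathcal L^nb$ of degree $1+2n(m-1)$ is $\mathcal D^nb$, where

$$\mathcal D=\sum_j\Big(\frac{\partial\eta}{\partial a_j}\frac{\partial}{\partial\bar a_j}-\frac{\partial\eta}{\partial\bar a_j}\frac{\partial}{\partial a_j}\Big).$$

Hence $\mathcal D^nb=0$ for large $n$.

Each term of $\eta$ conserves $\sum_j|a_j|^2$. So $\mathcal D$ is symmetric on local polynomials for the Gaussian weight $e^{-\sum_j|a_j|^2}$. For a symmetric map, $\mathcal D^nb=0$ implies $\mathcal Db=0$. Thus $\partial\eta/\partial\bar a_j=0$ for every mode, and $\eta=0$. This contradiction shows that $H_1$ is quadratic.

Now let $H_1=\sum t_{jl}a^\dagger_ja_l$, so that $\beta_s(a_l)=\sum_ju_{lj}a_j$ with $u=e^{-ist}$. Take the Hubbard interaction $H_0=\sum_l(a_l^\dagger)^2a_l^2$. For $j\ne j'$, the coefficient of $a^\dagger_ja^\dagger_{j'}a_ja_{j'}$ in $H_F^{(0)}$ is

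$$4\,\overline{\sum_l|u_{lj}|^2|u_{lj'}|^2}.$$

Suppose that $H_F^{(0)}$ has range $R$. Taking $l=j$, we see that $u_{jj'}$ vanishes for small $s\in I$ whenever the two modes are more than $R$ apart. So all powers of $t$ have range at most $R$. They lie in a finite-dimensional space, hence $t$ satisfies a polynomial equation and its bands are flat.

Conversely, if the bands are flat, $e^{-ist}$ is a polynomial in $t$ of bounded degree. The drive is then local. ∎

## 7. The Transport Class. Continuum Models.

Let the Hilbert space be $L^2(\mathbb R^n;\mathbb C^q)$, where $n$ counts the coordinates of all particles. Let $H_1$ be self-adjoint and act on test functions as a differential operator with smooth matrix coefficients.

A bounded operator is called *local* if its matrix elements vanish between test functions with disjoint supports. Below, $M(x)$ runs over the smooth, compactly supported Hermitian matrix potentials.

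**Theorem 5.** *Assume either of the following for a single-operator drive.*

- *(a) For a sequence of nonzero amplitudes tending to zero, every $H_0=M$ gives a local $H_F^{(0)}$.*
- *(b) At one amplitude, every $H_0=M\otimes M$ coupling two identically driven copies gives a local $H_F^{(0)}$.*

*Then, for a real vector field $\mathbf a$ and a Hermitian matrix field $B$,*

$$H_1=\tfrac12\big(\mathbf a(x)\cdot\mathbf p+\mathbf p\cdot\mathbf a(x)\big)+B(x).\tag{9}$$

*Conversely, suppose that $H_1$ has this form and the flow of $\mathbf a$ is complete. Then, at every amplitude, each differential operator $H_0$ gives a differential operator $H_F^{(0)}$ of no higher order.*

*Proof.* A bounded local operator commutes with the indicator functions of cubes. It therefore commutes with every scalar test function $g$.

In case (a), the smooth function

$$\lambda\mapsto\big\langle\psi,\big[\,\overline{\beta_{\lambda F}(M)},g\big]\chi\big\rangle$$

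has zeros accumulating at $0$, for all test functions $\psi$ and $\chi$. So its second derivative at $0$ vanishes. Since $\overline{F^2}>0$, the differential operator $[H_1,[H_1,M]]$ commutes with every $g$. It thus has order zero.

In case (b), for disjointly supported $\psi$ and $\chi$,

$$0=\langle\psi\otimes\chi,H_F^{(0)}\,\chi\otimes\psi\rangle=\overline{|\langle\psi,\beta_{\lambda F}(M)\chi\rangle|^2}.$$

So $\beta_s(M)$ is local for all $s\in I$. Differentiating twice at $s=0$ gives the same conclusion.

Let $H_1$ have order $m\ge1$ and Hermitian principal symbol $\eta(x,\xi)$. The part of order $2m$ gives $[\eta,[\eta,M]]=0$. Multiplying by $M$ and taking the trace gives $[\eta,M]=0$ for all $M$. Hence $\eta$ is a real scalar.

For scalar $M=g$, the double commutator then has the symbol $-\{\eta,\{\eta,g\}\}$ at order $2m-2$, where the braces are Poisson brackets. At any chosen point, take $g$ with zero gradient and unit Hessian. There the symbol equals $-\sum_j(\partial\eta/\partial\xi_j)^2$.

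If $m\geq2$, it must vanish. Then $\eta$ is independent of $\xi$ and hence zero, which is impossible. So $m\le1$, and symmetry gives Eq. (9).

For the converse, let $\phi_s$ be the flow of $\mathbf a$. The method of characteristics gives

$$(e^{-isH_1}\psi)(x)=|\det D\phi_{-s}(x)|^{1/2}\,W_s(x)\,\psi(\phi_{-s}(x)),$$

with a smooth unitary matrix $W_s$. This group preserves test functions, so they form a core for $H_1$. Conjugation by it is a change of variables combined with a gauge transformation. Both preserve the order of a differential operator, and so does the period average. ∎

The Kapitza class has $\mathbf a=0$ and a scalar $B$. The Dirac class has $\mathbf a=0$ and $B=\mathbf B(x)\cdot\boldsymbol\sigma$. A constant $\mathbf a$ gives the Kramers–Henneberger frame [22].

A general $\mathbf a$ changes the metric. For example, $H_1=(xp+px)/2$ gives $\beta_s(p)=e^{-s}p$. With $f=\cos\tau$, the kinetic energy is multiplied by the modified Bessel function $I_0(2\lambda)$.

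## 8. Summary and Outlook.

We have replaced the sufficient conditions of Ref. [1] by a classification. For arbitrary protocols on spin and fermion lattices, a local Floquet Hamiltonian requires a micromotion of strictly bounded range. For a single driving operator the results are as follows.

| System | Finite-range, few-body $H_F^{(0)}$ | Few-body $H_F^{(0)}$ of any range |
|---|---|---|
| Spins, any $d$ | exactly the conserved class | exactly the conserved class |
| Fermions, any $d$ | exactly the conserved class | for $d=1$, only free fermions propagate |
| Bosons, any $d$ | exactly flat-band hopping | exactly the quadratic drives |

In the continuum, the local drives are those of Eq. (9), with completeness of the flow needed for sufficiency.

The scope is limited in three ways.

- The necessary conditions on the lattice assume translation invariance and exclude delta-function kicks.
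- The theorems concern drives that work for all $H_0$. A particular $H_0$, such as one that commutes with $H_1$, may stay local under other drives.
- Theorem 3 is a necessary condition, and we have proved it only for chains. In higher dimensions the torsion submodule in Step 1 can be infinite-dimensional.

We have also not decided whether the conserved class reduces to commuting terms for $d\ge2$. A closely related question was raised in Ref. [12].

## Appendix A. Projections of Bounded Weight.

**Lemma 3.** *On a spin lattice, a quasi-local projection $\Pi$ whose strings have bounded weight has finite support.*

*Proof.* Let $\ell$ be the least integer such that, for some finite set $S$, every string of $\Pi$ has at most $\ell$ sites outside $S$. Suppose that $\ell\ge1$.

By minimality, there are infinitely many strings with exactly $\ell$ sites outside $S$ whose outside parts are pairwise disjoint. Label each site $j$ of these parts by the basis element $\sigma_j$ that appears there.

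For an $\ell$-set $E$ of labelled sites, let $v_E$ be the Hermitian operator on $S$ that multiplies $\prod_{j\in E}\sigma_j$ in $\Pi$. The $v_E$ lie in a real Euclidean space of fixed finite dimension. For a $2\ell$-set $Z$, comparing the coefficients of $\prod_{j\in Z}\sigma_j$ in $\Pi^2=\Pi$ gives

$$\sum_{E\subset Z,\ |E|=\ell}v_E\cdot v_{Z\setminus E}=0.\tag{A1}$$

We show that this is incompatible with arbitrarily many disjoint $E$ having $v_E\ne0$.

*Rescaling.* Keep the $n\ell$ sites of $n$ such sets. Equation (A1) is unchanged under $v_E\to v_E\prod_{j\in E}e^{-t_j}$. Choose $t$ to minimize $\sum_jt_j$ subject to $|v_E|\le1$ for all rescaled vectors. This linear program is feasible. It is bounded below because the $n$ sets partition the sites.

Call $E$ *tight* if $|v_E|=1$ after rescaling. Take a maximal disjoint family of tight sets, with $m$ members and union $C$. Every tight set meets $C$. So $t_j\to t_j+\epsilon(\ell\,1_C(j)-1)$ remains feasible for small $\epsilon>0$. Minimality gives $\ell^2m\ge n\ell$, that is, $m\ge n/\ell$.

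*Passing to a homogeneous limit.* Arrange the $m$ tight sets as the rows of an $m\times\ell$ array. An $\ell$-subset of the array determines a *word*, namely the ordered list of its nonempty intersections with the rows, each viewed as a set of columns. There are finitely many words.

For any $\epsilon>0$ and large $m$, Ramsey's theorem gives $2\ell$ rows on which $v_E$ depends only on the word, up to $\epsilon$. Let $\epsilon\to0$ along a subsequence. We obtain vectors $u_w$, indexed by words, that satisfy Eq. (A1) on these rows. The word consisting of one full row has $|u_w|=1$.

*The leading word.* Let $p$ be the greatest length of a word with $u_w\neq0$. Let $w_*$ be the lexicographically largest such word of length $p$. Let $z$ be the largest interleaving of two copies of $w_*$, and let $Z$ be a set with word $z$.

In a nonzero term of Eq. (A1), each of $E$ and $Z\setminus E$ meets at most $p$ rows, and together they meet $2p$. So $z$ is an interleaving of two words $w,w'\le w_*$ of length $p$. For a fixed pattern, interleaving is strictly increasing in each word. The maximality of $z$ therefore forces $w=w'=w_*$.

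The sum in Eq. (A1) is then a positive multiple of $|u_{w_*}|^2$, a contradiction. Hence $\ell=0$, and $\Pi$ is supported in $S$. ∎
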